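# Cracks, large deviations and regularity of the averaging process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the averaging process on the discrete torus of mesh $\varepsilon$, in every dimension $d\ge1$, beyond its Gaussian regime. The known central limit theorem suggests that a deviation of size $\delta$ from the heat flow has exponential cost $\delta^2\varepsilon^{-(d+2)}$. We prove that this is the right order precisely when $\delta\lesssim\varepsilon^{(d+2)/(d+3)}$. Above this threshold the cost has order $\delta^{(d+1)/(d+2)}\varepsilon^{-(d+1)}$, and it is attained by opening a crack of silent edges. For macroscopic deviations we prove a large deviation upper bound at speed $\varepsilon^{-(d+1)}$, whose rate function is the time integral of the area of the jump set. We match it from below for heat flows across time-dependent insulating or leaking membranes. Finally, we establish a regularity theory: a quantitative quenched local limit theorem, and a large-scale Lipschitz estimate with optimal stochastic integrability. In particular, all moments of the discrete gradients are bounded.

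## 1. Introduction, model and main results

In the averaging process, each edge of a graph carries a Poisson clock, and a ring replaces the values at its endpoints by their mean [AL12]. Much of the literature concerns the time needed to flatten the initial configuration. This time is known on finite-dimensional geometries [QS23], on complete graphs and hypercubes [CDSZ22, CQS23], and on random regular graphs [CQS26, YZ26].

On the discrete torus, the process can also be read as a parabolic equation in divergence form. Its random coefficients are sums of Dirac masses in time, so they are bounded neither above nor away from zero. The equation nevertheless homogenizes to the heat equation [Sau24a]. Sau [Sau24b] then showed that the fluctuations have the unusually small size $\varepsilon^{d/2+1}$ and are asymptotically Gaussian.

These theorems rest on second moments. Fourth moments of the gradients are described in [Sau24b] as beyond its techniques, and a regularity theory is listed there as an open direction. Such a theory exists for uniformly parabolic equations [ABM18]. For time-dependent conductances that may vanish, there are heat kernel upper bounds [MO16] and invariance principles [BR18]. For the averaging process, the closest further results that we know are the concentration bounds of [Eid] and the fragmentation estimates of [EPP]. We know of no earlier result on large deviations from its hydrodynamic limit.

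In this article we determine the tails of the fluctuations at all scales and prove the regularity estimates. For diffusive particle systems such as exclusion, the large deviation speed is the inverse of the variance in the central limit theorem, and deviations are produced by weakly biasing all the clocks [KOV89]. Both statements fail here. Silencing the clocks on a hypersurface is cheaper by a factor $\varepsilon$, and the rate function is a surface energy of the kind used in fracture mechanics [FM98]. Surface-order large deviations are familiar in static models such as percolation [Cer00].

Throughout, $\varepsilon=1/N$ for an integer $N\ge3$. The positive constants $c,C$ may change from line to line and never depend on $\varepsilon$.

### 1.1. Averaging process

Let $\mathbb T^d=(\mathbb R/\mathbb Z)^d$, and let $\mathbb T^d_\varepsilon$ be its nearest-neighbor discretization of mesh $\varepsilon$. The edges carry independent Poisson processes of rate $\varepsilon^{-2}$, whose points we call *marks*. The process $u^\varepsilon_t:\mathbb T^d_\varepsilon\to\mathbb R$ starts from a deterministic configuration. At a mark of $\{x,y\}$, both $u^\varepsilon_t(x)$ and $u^\varepsilon_t(y)$ become $\frac12(u^\varepsilon_{t-}(x)+u^\varepsilon_{t-}(y))$.

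### 1.2. Tails of the fluctuations at all scales

Fix $t>0$ and $u_0,f\in C^2(\mathbb T^d)$. Start the process from the restriction of $u_0$, and set
$$D^\varepsilon=\varepsilon^d\sum_{x\in\mathbb T^d_\varepsilon}f(x)\big(u^\varepsilon_t(x)-\mathbb E u^\varepsilon_t(x)\big),\qquad 
\Theta_\varepsilon(\delta)=\min\Big\{\delta^2\varepsilon^{-(d+2)},\ \delta^{\frac{d+1}{d+2}}\varepsilon^{-(d+1)}\Big\}.$$
By [Sau24b], $\varepsilon^{-(d/2+1)}D^\varepsilon$ has a Gaussian limit.

**Theorem 1 (Tails at all scales).** *There are $c,C>0$, depending on $d,t,u_0,f$, such that the following hold.*

*(a) For all $\varepsilon$ and all $\delta>0$,*
$$\mathbb P(|D^\varepsilon|\ge\delta)\le Ce^{-c\,\Theta_\varepsilon(\delta)}.$$

*(b) Suppose that, for some $i$, neither $\partial_iu_0$ nor $\partial_if$ vanishes identically. Then, for all $\varepsilon,\delta\in(0,c]$,*
$$\mathbb P(|D^\varepsilon|\ge\delta)\ge ce^{-C\,\Theta_\varepsilon(\delta)}.$$

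The two terms of $\Theta_\varepsilon$ cross at $\delta=\varepsilon^{(d+2)/(d+3)}$. Part (a) also implies that all moments converge in the central limit theorem.

### 1.3. The cost of a crack

Fix $T>0$. We extend $u^\varepsilon_t$ to $\mathbb T^d$ as a constant on each cell $x+[0,\varepsilon)^d$, and regard $u^\varepsilon$ as an element of $\mathbb H=L^2([0,T]\times\mathbb T^d)$. We now assume only that $|u^\varepsilon_0|\le1$ and $u^\varepsilon_0\to u_0$ in $L^2$.

For a function $v$ of bounded variation, let $\nabla^av$ be the absolutely continuous part of its gradient. Let $J_v$ be its jump set, $\nu$ the unit normal to $J_v$, and $[v]$ the jump in the direction $\nu$. Put $|\nu|_1=\sum_i|\nu_i|$. Let $\mathcal S$ be the class of bounded $v\in SBV(\mathbb T^d)$ with $\nabla^av\in L^2$ and $\mathcal H^{d-1}(J_v)<\infty$; see [AFP00].

We call $u\in\mathbb H$ *admissible* if $|u|\le1$, $u_t\in\mathcal S$ for a.e. $t$, $\nabla^au$ is square integrable in space-time, and
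$$\int\phi_0\,\beta(u_0)\,dx+\int_0^T\!\!\int\Big(\beta(u)\,\partial_t\phi-\tfrac12\beta'(u)\,\nabla^au\cdot\nabla\phi\Big)dx\,dt\ge0\tag{1.1}$$
for all convex $\beta\in C^2(\mathbb R)$ and all nonnegative $\phi\in C^1([0,T]\times\mathbb T^d)$ with $\phi_T=0$. In particular $\partial_tu=\frac12\operatorname{div}\nabla^au$. Define
$$I(u)=\int_0^T\!\!\int_{J_{u_t}}|\nu|_1\,d\mathcal H^{d-1}\,dt$$
for admissible $u$, and $I(u)=\infty$ otherwise.

A *membrane solution* is a function $u\in C([0,T];L^2)$, started from $u_0$ and with $I(u)<\infty$, that has the following two properties.

- $\partial_tu$ is square integrable on every compact time interval avoiding a certain finite set of times.
- There is a bounded Borel function $\kappa(t,x)\ge0$ such that, for a.e. $t$,
$$2\int\omega\,\partial_tu_t+\int\nabla^au_t\cdot\nabla^a\omega+\int_{J_{u_t}}\kappa\,[u_t][\omega]\,|\nu|_1\,d\mathcal H^{d-1}=0\tag{1.2}$$
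for every $\omega\in\mathcal S$ with $\mathcal H^{d-1}(J_\omega\setminus J_{u_t})=0$.

This is the heat equation across cracks of permeability $\kappa$. The cracks need only be rectifiable, and they may appear, grow and heal. An example is the Neumann heat flow in the complement of a polyhedral hypersurface, which may be changed at finitely many times.

**Theorem 2 (Large deviations).** *(a) For every closed $F\subset\mathbb H$,*
$$\lim_{\delta\downarrow0}\ \limsup_{\varepsilon\to0}\ \varepsilon^{d+1}\log\mathbb P\big(\operatorname{dist}(u^\varepsilon,F)\le\delta\big)\le-\inf_FI.$$
*(b) For every membrane solution $u$ and every $\delta>0$,*
$$\liminf_{\varepsilon\to0}\ \varepsilon^{d+1}\log\mathbb P\big(\|u^\varepsilon-u\|_{\mathbb H}<\delta\big)\ge-I(u).$$

Thus every membrane solution has exact cost $I(u)\varepsilon^{-(d+1)}$, whatever its permeability. For instance, let $A$ have finite perimeter and $u_0=1_A$. The cost of keeping the profile frozen until time $T$ is $T\varepsilon^{-(d+1)}$ times the $\ell^1$-perimeter of $A$.

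**Remark 1.1.** Theorem 2 stops short of a full large deviation principle. For that, it would suffice to approximate every admissible profile by membrane solutions, with convergence of $I$. We do not prove this deterministic statement.

### 1.4. Regularity

Consider now $\mathbb Z^d$, with clocks of rate one defined at all real times. Let $K(t,x;s,y)$ be the value at $(t,x)$ of the process started at time $s$ from $1_y$. Its mean is $p_{t-s}(x,y)$, the kernel of $P_{t-s}=e^{(t-s)\Delta/2}$, where $\Delta$ is the lattice Laplacian.

Let $\Lambda_r=\{x\in\mathbb Z^d:|x|\le r\}$ and $Q_r=[-r^2,0]\times\Lambda_r$. A *solution in $Q_r$* is a function on $Q_r$, càdlàg in time, that obeys the averaging rule at every site of $\Lambda_{r-1}$. Its initial and boundary values may depend on all the marks.

**Theorem 3 (Regularity).** *The following hold with constants depending only on $d$.*

*(a) For all $t\ge1$, $\delta\in(0,1]$ and $x,y\in\mathbb Z^d$,*
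$$\mathbb P\big(|K(t,x;0,y)-p_t(x,y)|>\delta t^{-d/2}\big)\le Ce^{-c\delta^6t}.$$

*(b) There is a random $\mathcal X\ge1$, with $\mathbb P(\mathcal X>r)\le Ce^{-cr^2}$, such that for all $\mathcal X\le r\le R$ and every solution $u$ in $Q_R$,*
$$\frac1r\operatorname*{osc}_{Q_r}u\le\frac CR\operatorname*{osc}_{Q_R}u.$$

The tail of $\mathcal X$ is optimal. Indeed, with probability $e^{-2dR^2}$ the origin sees no mark during $[-R^2,0]$, and then $1_0$ is a solution in $Q_R$.

Part (b) shows that, almost surely, ancient solutions of sublinear parabolic growth are constant. It also applies on the torus, with $R=N\min\{\sqrt t,1/4\}$. Take $r=\mathcal X$, and use the maximum principle when $\mathcal X>R$. For neighbors $x,y\in\mathbb T^d_\varepsilon$ and $\lambda>0$, this gives
$$\mathbb P\Big(\frac{|u^\varepsilon_t(x)-u^\varepsilon_t(y)|}{\varepsilon}>\lambda\,\frac{\|u^\varepsilon_0\|_\infty}{\sqrt t\wedge1}\Big)\le Ce^{-c\lambda^2}.$$
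So at positive times the gradients have moments of every order, uniformly in $\varepsilon$.

### 1.5. Proof ideas and techniques

Each mark dissipates half the squared gradient across its edge. Hence the sum of squared gradients over all *marks* is bounded deterministically. An exponential martingale converts this into a bound on a sum over all *edges*, at the price of truncating large gradients (Lemma 2.1(a)).

The truncated sum is the classical lattice approximation of the Mumford–Shah functional. To pass to the limit we use the slicing arguments of Chambolle [Cha95] and Gobbino [Gob98]. Finite differences in a continuous variable, as in [Gob98], also give the lower bound in Theorem 2.

For Theorem 1, we confine the process between two obstacles at distance $2R$ from its mean, and show that the obstacles move little mass. A truncation in the style of De Giorgi and the isoperimetric inequality then control the region where the true process is far from its mean.

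For Theorem 3, we run Nash's argument [Nas58] inside the exponential martingale. For this model it was carried out in expectation in [QS23]. The resulting local limit theorem lets us approximate arbitrary solutions by caloric functions. We conclude with the iteration of Avellaneda–Lin [AvL87] and Armstrong–Smart [AS16].

### 1.6. Structure of the paper

Section 2 contains the martingale estimates. Sections 3 and 4 prove the two parts of Theorem 1. Theorems 2 and 3 are proved in Sections 5 and 6. The Appendix recalls the proof of a deterministic bound from [G+24].

## 2. Exponential martingales

Unless stated otherwise we use lattice units: sites lie in $\mathbb Z^d_N$ or $\mathbb Z^d$, and clocks have rate one. Norms and inner products of lattice functions refer to counting measure. For $e=(x,x+e_i)$, let $\nabla_eg=g(x+e_i)-g(x)$, so that $\sum_e\nabla_eg\,\nabla_eh=-\langle g,\Delta h\rangle$.

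Let $\mathcal N^e$ be the clock of $e$. For a process $H=H_s(e)$, write
$$\mathcal N_t(H)=\sum_e\int_0^tH_s(e)\,d\mathcal N^e_s,\qquad \mathcal L_t(H)=\sum_e\int_0^tH_s(e)\,ds,\qquad\mathcal M_t=\mathcal N_t-\mathcal L_t.$$
Càdlàg integrands are evaluated at their left limits.

**Lemma 2.1.** *Let $H$ be predictable, with $\sum_e|H_s(e)|$ almost surely locally bounded in $s$, and let $B>0$. Each statement below holds for all $t\ge0$ simultaneously, outside an event of probability at most $2e^{-B}$.*

*(a) If $H\ge0$, then $\frac12\mathcal L_t(H\wedge1)\le\mathcal L_t(1-e^{-H})\le\mathcal N_t(H)+B$.*

*(b) If $0\le H\le1$, then $\mathcal N_t(H)\le2\mathcal L_t(H)+B$.*

*(c) If $|H|\le h$, then $|\mathcal M_t(H)|\le\mathcal N_t(H^2)/(2h)+2hB$.*

*Proof.* For predictable $G$, the process $\exp\{\mathcal N_t(G)-\mathcal L_t(e^G-1)\}$ is a nonnegative local martingale started at $1$. It therefore ever exceeds $e^B$ with probability at most $e^{-B}$. For (a), take $G=-H$. For (b), take $G=H$ and use $e^H-1\le2H$. For (c), take $G=\log(1\pm H/(2h))$ and use $\log(1+y)\ge y-y^2$ for $|y|\le\frac12$. ∎

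A mark of $e$ lowers $\|u\|_2^2$ by $\frac12|\nabla_eu|^2$ and changes $\langle g,u\rangle$ by $-\frac12\nabla_eg\nabla_eu$. The first fact gives the pathwise form of the Aldous–Lanoue estimate [AL12], and the second gives Duhamel's formula:
$$\mathcal N_t(|\nabla u|^2)\le2\|u_0\|_2^2,\tag{2.1}$$
$$\langle g,u_t-P_tu_0\rangle=-\tfrac12\mathcal M_t(\nabla u\,\nabla P_{t-\cdot}g).\tag{2.2}$$

If $\beta$ is convex and $\beta'$ is $1$-Lipschitz, then
$$\beta(a)+\beta(b)-2\beta\big(\tfrac{a+b}2\big)\ge\tfrac14\big(\beta'(a)-\beta'(b)\big)^2.\tag{2.3}$$
To see this, put $m=(a+b)/2$ and add the inequalities $\beta(y)\ge\beta(m)+\beta'(m)(y-m)+\frac12(\beta'(y)-\beta'(m))^2$ for $y=a,b$.

We use the standard heat kernel bounds
$$\|p_s\|_\infty+\sqrt s\,\|\nabla p_s\|_\infty+s\|\partial_sp_s\|_\infty\le Cs^{-d/2},\qquad\sqrt s\,\|\nabla p_s\|_1+s\|\partial_sp_s\|_1\le C.\tag{2.4}$$
They hold on $\mathbb Z^d$, and on the torus for $s\le N^2$. All these norms are nonincreasing in $s$.

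Finally, let $\mathbb Q$ be the law under which the clocks of the torus have bounded deterministic rates $a_s(e)$ on $[0,t]$. For bounded $H$, the process $\mathcal N(H)-\mathcal L(aH)$ is then a martingale with second moment $\mathbb E_{\mathbb Q}\mathcal N(H^2)$. Hence $\mathbb E_{\mathbb Q}u$ solves the lattice heat equation with conductances $a$. The relative entropy of $\mathbb Q$ is $\mathcal L_t(a\log a-a+1)\le\mathcal L_t((a-1)^2)$. So, for every event $A$, the entropy inequality gives
$$\mathbb Q(A)\log\frac1{\mathbb P(A)}\le\mathcal L_t\big((a-1)^2\big)+\log2.\tag{2.5}$$

## 3. Proof of Theorem 1. Upper bound via an obstacle problem

In this section and the next, set $V=N^{d+2}$ and $T=tN^2$. We multiply $u_0$ and $f$ by $cN$ and define
$$\bar u_s=P_su_0,\qquad f_s=P_{T-s}f,\qquad w=u-\bar u.$$
For $c$ small, $\bar u_s$ and $f_s$ are bounded by $N$, their gradients by $1$, and their second differences and Laplacians by $1/N$. In particular $|w|\le2N$. Up to a constant factor, $VD^\varepsilon$ equals
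$$X=\langle f,w_T\rangle=-\tfrac12\mathcal M_T(\nabla u\,\nabla f_\cdot).\tag{3.1}$$

The main step bounds the space-time volume of the region where $w$ is large.

**Proposition 3.1.** *There is $c_0>0$ such that the following holds whenever $R\le N$ and $V/R^2\le B\le c_0R^{d+1}$. Outside an event of probability at most $Ce^{-B/2}$,*
$$\int_0^T\#\{x:|w_s(x)|>4R\}\,ds\le CRB.$$

### 3.1. The confined process

For $R\le N$, let $v=\bar u+z$ start from $u_0$ and use the same marks as $u$, except that each coordinate is pushed by the least amount needed to keep $|z|\le2R$. At marks this is a projection, and between marks it is a Skorokhod reflection. Let $\zeta_s(x)$ be the signed amount removed from $x$ by time $s$. Let $Z_s$ be the total variation of $\zeta$ on $[0,s]$, summed over sites.

Before the projection, a mark of $e$ turns the values $a,b$ of $z$ into
$$\tfrac{a+b}2\pm\tfrac12\nabla_e\bar u.\tag{3.2}$$
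So the jumps of $Z$ are at most $1$. Put $G_k(a)=\operatorname{sgn}(a)(|a|-k)_+$. Let $E_k(z)$ be the indicator of the edges with an endpoint at which $|z|>k-1$.

**Lemma 3.1.** *For $0\le k\le2R$ and all $s$,*
$$\tfrac14\mathcal N_s\big(|\nabla G_k(z)|^2\big)+(2R-k)Z_s\le\mathcal N_s(E_k(z))+\mathcal L_s(E_k(z)).$$
*For every $k\ge0$, the same holds with $w$ in place of $z$ and without the term in $Z_s$.*

*Proof.* Let $\beta=\frac12G_k^2$. The sum $\sum_x\beta(z_s(x))$ is nonnegative and starts at $0$.

By (2.3), replacing $a,b$ by their mean lowers the sum by at least $\frac14|\nabla_eG_k(z)|^2$. The shift in (3.2) raises it by at most $\frac14$, and only if $E_k(z)=1$ on $e$. Between marks, $z$ has drift $-\frac12\Delta\bar u$. Since $|\beta'(z)|\le2N$, this drift raises the sum at rate at most $\#\{|z|>k\}\le\sum_eE_k(z)$. The obstacles lower the sum by at least $(2R-k)\,dZ$. The proof for $w$ is the same. ∎

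*Proof of Theorem 1(a), assuming Proposition 3.1.* Given $B>0$, set
$$R=\max\big\{\sqrt{V/B},\ (B/c_0)^{1/(d+1)}\big\}.$$
We show that $|X|\le CRB$ outside an event of probability $Ce^{-B/2}$. This suffices: since $RB\le C(\sqrt{VB}+B^{(d+2)/(d+1)})$, one can take $B=c\,\Theta_\varepsilon(\delta)$.

By (2.1), $\mathcal N_T(|\nabla u|^2)\le2V\le2R^2B$. If $R>N$, then $|\nabla u\nabla f|\le2R$, and Lemma 2.1(c) gives the claim.

Suppose $R\le N$, and put $G=G_{5R}(w)$. Proposition 3.1, Lemma 2.1(b) and Lemma 3.1 give
$$\mathcal N_T(|\nabla G|^2)+\mathcal N_T(E_{5R}(w))\le CRB.$$
Hence $|\mathcal N_T(\nabla G\nabla f)|\le CRB$. Summation by parts and Proposition 3.1 also give
$$|\mathcal L_T(\nabla G\nabla f)|\le\frac1N\int_0^T\|G_s\|_1\,ds\le CRB.$$
The rest of the integrand in (3.1) is $H=\nabla(u-G)\nabla f$. It satisfies $|H|\le11R$ and $|H|\le2+|\nabla u|$. Since $B\le V$, Lemma 2.1(b) gives $\mathcal N_T(1)\le CV$, and so $\mathcal N_T(H^2)\le CR^2B$. Lemma 2.1(c) now yields $|\mathcal M_T(H)|\le CRB$. ∎

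### 3.2. Proof of Proposition 3.1

Let $\ell=\gamma R$. We first choose $\gamma\in(0,1)$ small and then $c_0$ small. The constants in Steps 1–4 depend on neither. The hypotheses force $B\ge N^d$ and $R^{d+3}\ge1/c_0$, so we may assume that $R$ is large and $\ell\ge1$. We always apply Lemma 2.1 with parameter $B$, and discard the exceptional events.

*Step 1. A priori bounds.* We have $\mathcal N_T(1)\le CV$. Lemma 3.1 with $k=0$ then gives $\mathcal N_T(|\nabla v|^2)\le CV\le CR^2B$. Also $|\nabla v|\le5R$. So, for predictable $F$ with $|F|\le h$, Lemma 2.1(c) becomes
$$|\mathcal M_s(F\,\nabla v)|\le ChRB,\qquad s\le T.\tag{3.3}$$
Let $A_s=\int_0^s\#\{|z_a|>R/2\}\,da$. Lemma 3.1 with $k=R$ and Lemma 2.1(b) give
$$RZ_s\le CA_s+B.\tag{3.4}$$

*Step 2. Scales below $\ell$.* Set $S=P_{\ell^2}$, $W=\int_0^{\ell^2}P_a\,da$ and $\psi=Wz$. The operator $W$ is nonnegative, and $-\Delta W=2(1-S)$ has norm at most $2$. By (2.4), $|\psi|\le2R\ell^2$ and $|\nabla\psi|\le CR\ell$.

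We follow the nonnegative quantity $\langle z,Wz\rangle$. Before projection, a mark of $e$ changes it by at most $-\nabla_e\psi\nabla_ev+\frac12|\nabla_ev|^2$. Between marks it has drift $-\langle\psi,\Delta\bar u\rangle$. The obstacles add at most $CR\ell^2\,dZ$. After we compensate the term $-\nabla\psi\nabla v$, the total drift is
$$\langle\psi,\Delta v-\Delta\bar u\rangle=-2\langle z,(1-S)z\rangle\le-2\|z-Sz\|_2^2.$$
Applying (3.3) with $F=\nabla\psi$, we obtain
$$\int_0^s\|z_a-Sz_a\|_2^2\,da\le C\ell R^2B+CR\ell^2Z_s.\tag{3.5}$$

*Step 3. Scales above $\ell$.* As in (2.2),
$$Sz_s(x)=-\tfrac12\mathcal M_s\big(\nabla v\,\nabla p_{\ell^2+s-\cdot}(x,\cdot)\big)-\int_0^s\langle p_{\ell^2+s-a}(x,\cdot),d\zeta_a\rangle.$$
For each fixed $(s,x)$, the bounds (2.4) and (3.3) therefore give
$$|Sz_s(x)|\le C\ell^{-d-1}RB+C\ell^{-d}Z_s\tag{3.6}$$
outside a further event of probability $2e^{-B}$. By Fubini's theorem and Markov's inequality, the pairs $(s,x)$ violating (3.6) have total measure at most $1$, outside an event of probability $CVe^{-B}\le Ce^{-B/2}$.

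*Step 4. The obstacles move little mass.* Let $\tau=T\wedge\inf\{s:Z_s>B\}$. Then $Z_\tau\le2B$. For $s\le\tau$, the right side of (3.6) is at most $C\gamma^{-d-1}c_0R\le R/4$. So $|z|>R/2$ implies $|z-Sz|>R/4$, except on a set of measure at most $1$. By (3.5),
$$A_\tau\le1+C\gamma RB.$$
Then (3.4) gives $Z_\tau\le C\gamma B+CB/R\le B/2$. Consequently $\tau=T$ and $Z_T\le B$.

*Step 5. Removing the obstacles.* The difference $y=w-z=u-v$ starts at $0$, is averaged at the marks, and receives the source $d\zeta$. Thus $\|y_s\|_1\le B$. Let $g=\beta'(y)$, where
$$\beta(0)=0,\qquad\beta'(a)=\operatorname{sgn}(a)\min\{(|a|-R)_+,R\}.$$
Following $\sum_x\beta(y_s(x))$ and using (2.3), we find $\mathcal N_T(|\nabla g|^2)\le4RZ_T\le4RB$. Lemma 2.1(a) then gives
$$\mathcal L_T\big(1\wedge|\nabla g|^2/R\big)\le10B.\tag{3.7}$$

The support of $g_s$ has at most $B/R\le R^d/2\le N^d/2$ sites. The isoperimetric inequality of the torus, applied to the level sets of $g_s^2$, yields
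$$\|g_s\|_2^2\le CR\sum_e|\nabla_e(g_s^2)|.$$
If $|\nabla_eg|^2>R$, we bound the summand by $R^2$. Otherwise, for $e=(x,x')$, we bound it by $(|g(x)|+|g(x')|)|\nabla_eg|$, and use Young's inequality to absorb $\frac12\|g_s\|_2^2$ on the left. This gives
$$\|g_s\|_2^2\le CR^3\sum_e\big(1\wedge|\nabla_eg_s|^2/R\big).$$
By (3.7), $\int_0^T\|g_s\|_2^2\,ds\le CR^3B$. Finally, $|w|>4R$ implies $|y|>2R$, and hence $|g|=R$. ∎

## 4. Proof of Theorem 1. Lower bound

The continuum heat flows of $\partial_iu_0$ and $\partial_if$ at time $t/2$ are real analytic and not identically zero. So their product is nonzero at some point. Their lattice counterparts converge uniformly. After changing signs and relabeling directions, we may therefore assume that
$$\nabla_e\bar u_s\ge c,\qquad\nabla_ef_s\ge c\tag{4.1}$$
for all edges of direction $1$ in a box of side $cN$, during a time interval of length $cN^2$.

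Put $x_*=V^{(d+2)/(d+3)}$. Theorem 1(b) follows from the next two lemmas, both stated for large $N$. The range $x<\sqrt V$ is covered by monotonicity.

**Lemma 4.1 (Weak bias).** *If $\sqrt V\le x\le x_*$, then $\mathbb P(|X|\ge x)\ge ce^{-Cx^2/V}$.*

*Proof.* Let $\chi=\nabla\bar u\,\nabla f$ and $\theta=Lx/V$, where $L$ is a large constant. Note that $\theta\to0$. Let $\mathbb Q$ have rates $a=1+\theta\chi$. Then
$$\mathcal L_T((a-1)^2)\le CL^2x^2/V=o(N^{d+1}).\tag{4.2}$$
By (3.1),
$$-2X=M+\theta\mathcal L_T(\chi^2)+\theta\mathcal L_T(\chi\,\nabla f\,\nabla w),$$
where $M$ is the final value of a $\mathbb Q$-martingale. By (2.1), $\mathbb E_{\mathbb Q}M^2\le2V$. By (4.1), $\mathcal L_T(\chi^2)\ge cV$.

Summation by parts bounds the last term by $C\theta N^{-1}\int_0^T\|w_s\|_1\,ds$. Fix a small $\eta>0$, and apply Proposition 3.1 with $R=\eta N$ and $B=c_0R^{d+1}$. On the resulting event, this bound is at most $C\eta\theta V$. By (2.5) and (4.2), the event has $\mathbb Q$-probability $1-o(1)$.

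For $\eta$ small we thus have $-2X\ge M+cLx$ with $\mathbb Q$-probability $1-o(1)$. For $L$ large, Chebyshev's inequality gives $\mathbb Q(|X|\ge x)\ge\frac12$. Now apply (2.5) and (4.2). ∎

**Lemma 4.2 (One crack).** *If $x_*\le x\le cV$, then $\mathbb P(X\ge x)\ge\exp(-Cx^{(d+1)/(d+2)})$.*

*Proof.* Let $r=\lceil Lx^{1/(d+2)}\rceil$, with $L$ a large constant. Write sites as $y=(y_1,y')$, with the origin at the center of the box in (4.1). Let $\mathcal C$ be the set of edges from $(0,y')$ to $(1,y')$ with $|y'|_\infty\le r$. If the constant in $x\le cV$ is small, then $r\le N/4$ and (4.1) holds on $\mathcal C$ during an interval $[s_0,s_0+r^2]$.

Let $\mathbb Q$ be $\mathbb P$ conditioned on having no marks on $\mathcal C$ during this interval. The conditioning event has probability at least $e^{-Cr^{d+1}}$. With $m=\mathbb E_{\mathbb Q}u-\bar u$, formula (3.1) gives
$$\mathbb E_{\mathbb Q}X=\frac12\int_{s_0}^{s_0+r^2}\sum_{e\in\mathcal C}(\nabla_e\bar u_s+\nabla_em_s)\,\nabla_ef_s\,ds.\tag{4.3}$$

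The function $m$ vanishes at time $s_0$. It then solves the heat equation on the torus with $\mathcal C$ removed, with sources $\frac12\nabla_e\bar u$ and $-\frac12\nabla_e\bar u$ at the right and left endpoints of each $e\in\mathcal C$. It is therefore odd under $y_1\mapsto1-y_1$.

On the half torus $1\le y_1\le N/2$, it solves a heat equation with a source of size at least $c$ on the face $F=\{y_1=1,\ |y'|_\infty\le r\}$. There is reflection at $F$ and killing at the other boundary sites. By the Feynman–Kac formula, $m\ge0$ there. Moreover, $m_s(y)$ is at least $c$ times the expected time spent in $F$, up to time $s-s_0$, by the reflected walk started at $y$ and stopped on leaving $\{1\le y_1\le r,\ |y'|_\infty\le r\}$.

Take $y\in F$ with $|y'|_\infty\le r/2$, and $s-s_0\ge r^2/2$. The coordinates of the walk are independent. The transverse ones stay in range until time $r^2/2$ with probability at least $c$. The first spends expected time at least $cr$ at $1$ before time $r^2/2$ and before exceeding $r$. Hence $m_s(y)\ge cr$.

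By (4.3), $\mathbb E_{\mathbb Q}X\ge cr^{d+2}\ge2x$ for $L$ large. Since $|X|\le2V$, it follows that $\mathbb Q(X\ge x)\ge1/(2V)$. Finally, $\log(2V)\le Cr^{d+1}$. ∎

## 5. Proof of Theorem 2

Here $T$ is the macroscopic horizon and $|u|\le1$. The symbols $\mathcal N,\mathcal L,\mathcal M$ refer to lattice time $TN^2$, while integrals over $[0,T]\times\mathbb T^d$ are macroscopic.

We use the slicing theorem [AFP00, §3.11] in the following form. A bounded function $v$ belongs to $\mathcal S$ if and only if its restriction to a.e. line parallel to a coordinate axis is piecewise $H^1$, with Dirichlet energy and number of jumps integrable over the lines. In that case, on a.e. line of direction $i$, the derivative is $\partial^a_iv$, and the jumps lie at the points of $J_v$ and equal $\operatorname{sgn}(\nu_i)[v]$. Integrating the counting measure of these points over the lines gives $|\nu_i|\,\mathcal H^{d-1}|_{J_v}$.

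We also use that the Fejér kernels $\mathsf F_k$ satisfy
$$\|v-\mathsf F_k*v\|_{L^1}\le\eta_k\operatorname{TV}(v),\qquad\eta_k\to0,\tag{5.1}$$
where TV denotes total variation on $\mathbb T^d$.

### 5.1. Upper bound

Suppose that the left side in Theorem 2(a) exceeds $-b$, where $b>0$. We find $u\in F$ with $I(u)\le b$.

*Step 1. Selecting realizations.* Call an edge *broken* when $|\nabla_eu|>N^{-1/4}$, and *intact* otherwise. Enumerate a countable family of pairs $(\phi,\beta)$ as in (1.1), dense in the $C^1$ norms. Apply Lemma 2.1 with $B=bN^{d+1}$ to the following integrands:

- part (a) to $N|\nabla u|^2$ and to $N^{3/4}|\nabla u|^2$;
- part (b) to the constant $1$;
- part (c), with $h=CN^{-5/4}$, to $\nabla\phi\nabla\beta(u)1_{\rm intact}$ for the first $N$ pairs.

The exceptional events have total probability at most $CNe^{-bN^{d+1}}$. So, along a subsequence, we may pick realizations outside them for which $\operatorname{dist}(u^\varepsilon,F)\to0$. Since $\mathcal N(|\nabla u|^2)\le2N^d$, these realizations satisfy
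$$\mathcal L(1\wedge N|\nabla u|^2)\le CN^{d+1},\qquad\mathcal L(1_{\rm broken})\le(b+o(1))N^{d+1},\qquad\mathcal N(1)\le CN^{d+2}.\tag{5.2}$$
For each fixed pair they also satisfy
$$\mathcal N\big(\nabla\phi\nabla\beta(u)\big)=\mathcal L\big(\nabla\phi\nabla\beta(u)1_{\rm intact}\big)+O(N^{d-1/4}).\tag{5.3}$$
Here we used that marks of broken edges contribute at most $CN^{-1}N^{1/4}\mathcal N(|\nabla u|^2)$. The rest of the proof is deterministic.

*Step 2. Compactness.* Regard $g^\varepsilon=N\nabla u\,1_{\rm intact}$ as a vector field that is constant on cells. Split it as $g^\varepsilon_{(1)}+g^\varepsilon_{(2)}$, according to whether $|\nabla u|\le N^{-1/2}$ or not. By (5.2),
$$\|g^\varepsilon_{(1)}\|_{L^2}\le C,\qquad\|g^\varepsilon_{(2)}\|_{L^1}\le CN^{-1/4},\qquad\int_0^T\operatorname{TV}(u^\varepsilon_t)\,dt\le C.$$
The variation in time of each fixed Fourier coefficient of $u^\varepsilon_t$ is at most $CN^{-d-1}\mathcal N(|\nabla u|)$, which is bounded by Cauchy–Schwarz. Helly's theorem and (5.1) give a subsequence along which $u^\varepsilon\to u$ in $\mathbb H$. In particular $u\in F$. We may also assume that $g^\varepsilon_{(1)}\rightharpoonup g$ in $L^2$.

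*Step 3. Slicing.* By a *line* we now mean a time together with a line parallel to an axis. Along a further subsequence, $u^\varepsilon\to u$ in $L^2$ of a.e. line. On a given line, let $n^\varepsilon$ count the broken edges, keep only the component of $g^\varepsilon$ along the line, and set
$$\mathcal E^\varepsilon=\|g^\varepsilon_{(1)}\|_{L^2}^2+N^{1/4}\|g^\varepsilon_{(2)}\|_{L^1}+n^\varepsilon.$$
The integral of $\mathcal E^\varepsilon$ over all lines is bounded, and that of $n^\varepsilon$ is at most $b+o(1)$.

Suppose that $\mathcal E^\varepsilon$ is bounded along a subsequence on some line. Then the derivative of $u$ on that line is the sum of a weak $L^2$ limit of $g^\varepsilon_{(1)}$ and at most $\liminf n^\varepsilon$ atoms. Let $n(u)$ be the number of jumps of $u$ on the line. For every $\sigma>0$ and every smooth $\varphi$, it follows that on a.e. line
$$\begin{aligned}
\|\partial^au\|_{L^2}^2+n(u)&\le\liminf\mathcal E^\varepsilon,\\
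n(u)&\le\liminf\,(n^\varepsilon+\sigma\mathcal E^\varepsilon),\\
\textstyle\int\varphi\,\partial^au&\le\liminf\big(\textstyle\int\varphi\,g^\varepsilon+\sigma\mathcal E^\varepsilon\big).
\end{aligned}$$
For the last inequality, note that the bracket is at least $\frac\sigma2\mathcal E^\varepsilon-C_{\sigma,\varphi}$ when $N$ is large.

Integrate over lines with Fatou's lemma, and then let $\sigma\downarrow0$. The first inequality shows that $u_t\in\mathcal S$ for a.e. $t$, with $\nabla^au\in L^2$. The second gives
$$\int_0^T\!\!\int_{J_{u_t}}|\nu|_1\,d\mathcal H^{d-1}\,dt\le b.$$
The third, applied to $\pm\varphi$ in each direction, gives $g=\nabla^au$.

*Step 4. Admissibility.* Since $\beta$ is convex and $\phi\ge0$, a mark of $e$ changes $\langle\phi,\beta(u)\rangle$ by at most $-\frac12\nabla_e\phi\nabla_e\beta(u)$. Hence
$$\int\phi_0\beta(u^\varepsilon_0)+\iint\beta(u^\varepsilon)\,\partial_t\phi-\tfrac12N^{-d}\mathcal N\big(\nabla\phi\nabla\beta(u)\big)\ge-o(1).$$
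On an intact edge based at $x$, we have $\nabla_e\beta(u)=(\beta'(u(x))+O(N^{-1/4}))\nabla_eu$. So (5.3) and Steps 2–3 give
$$N^{-d}\mathcal N\big(\nabla\phi\nabla\beta(u)\big)\longrightarrow\iint\beta'(u)\,\nabla^au\cdot\nabla\phi.$$
This proves (1.1) for the dense family, and hence for all pairs. Thus $I(u)\le b$. ∎

### 5.2. Lower bound

Let $u$ be a membrane solution. Since $u$ may be too rough to sample on a fixed lattice, we treat all translates of the lattice at once.

For $y\in\mathbb T^d$, consider the segment $[y,y+\varepsilon e_i]$, and put
$$a_i(t,y)=\begin{cases}1&\text{if it misses }J_{u_t},\\ \varepsilon\kappa(t,p)&\text{if it meets }J_{u_t}\text{ at exactly one point }p,\\0&\text{otherwise.}\end{cases}$$
We take $\varepsilon$ so small that $\varepsilon\kappa<1$. Let $\mu_i=|\nu_i|\mathcal H^{d-1}|_{J_{u_t}}\,dt$. By slicing,
$$\sum_i|\{a_i\ne1\}|\le\varepsilon I(u).\tag{5.4}$$

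Let $D_iv=(v(\cdot+\varepsilon e_i)-v)/\varepsilon$. Let $v^\varepsilon$ solve, on $\mathbb T^d$,
$$\partial_tv^\varepsilon=-\tfrac12\sum_iD_i^*(a_iD_iv^\varepsilon),\qquad v^\varepsilon_0=u^\varepsilon_0.$$
On each translate $\xi+\mathbb T^d_\varepsilon$, with $\xi\in[0,\varepsilon)^d$, this is a lattice heat equation. Thus $|v^\varepsilon|\le1$ and $\sum_i\iint a_i|D_iv^\varepsilon|^2\le1$.

**Proposition 5.1.** *As $\varepsilon\to0$, $v^\varepsilon\to u$ in $\mathbb H$.*

*Proof of Theorem 2(b), assuming Proposition 5.1.* Given $\xi$, let $\mathbb Q$ multiply the rate of $(x,x+\varepsilon e_i)$ by $a_i(t,x+\xi)$. Then $\mathbb E_{\mathbb Q}u^\varepsilon_t(x)=v^\varepsilon_t(x+\xi)$.

Average over $\xi$. By (5.4), the mean of $N^{-(d+1)}\mathcal L(1_{a\ne1})$ is at most $I(u)$. The mean of $\|\mathbb E_{\mathbb Q}u^\varepsilon-u\|^2_{\mathbb H}$ tends to $0$, by Proposition 5.1 and the continuity of translations in $L^2$. So we can choose $\xi=\xi(\varepsilon)$ such that
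$$\mathcal L(1_{a\ne1})\le(I(u)+o(1))N^{d+1},\qquad\mathbb E_{\mathbb Q}u^\varepsilon\to u\ \text{ in }\mathbb H.\tag{5.5}$$

Formula (2.2) holds under $\mathbb Q$, with the $\mathbb Q$-compensator and the backward heat flow with conductances $a$. This flow contracts the sup norm. By (2.1), we get $\operatorname{Var}_{\mathbb Q}\langle g,u_s\rangle\le2N^d\|g\|_\infty^2$. So each Fourier coefficient of $u^\varepsilon_t$ has variance $O(N^{-d})$.

Moreover, $\mathbb E_{\mathbb Q}\mathcal L(1_{a=1}|\nabla u|^2)\le2N^d$. With (5.5), this bounds $\mathbb E_{\mathbb Q}\int_0^T\operatorname{TV}(u^\varepsilon_t)\,dt$. By (5.1), $u^\varepsilon\to u$ in $\mathbb Q$-probability. Since $(a-1)^2\le1_{a\ne1}$, the claim follows from (2.5) and (5.5). ∎

*Proof of Proposition 5.1.* Put $\omega^\varepsilon=v^\varepsilon-u$ and $\rho(t)=\limsup_\varepsilon\|\omega^\varepsilon_t\|_{L^2}$. Let $[t_0,t_1]$ avoid the exceptional times of $u$. On this interval the energy identity gives
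$$\|\omega^\varepsilon_{t_1}\|^2_{L^2}-\|\omega^\varepsilon_{t_0}\|^2_{L^2}\le-\sum_i\iint a_i\,D_iu\,D_i\omega^\varepsilon-2\iint\omega^\varepsilon\,\partial_tu.\tag{5.6}$$
We show that the right side tends to $0$. It suffices to do so along a subsequence of any given subsequence.

On $\{a_i=1\}$, the function $D_iu$ is the average of $\partial^a_iu$ over a segment. Hence $1_{a_i=1}D_iu\to\partial_i^au$ in $L^2$. For $\mu_i$-a.e. $(t,p)$, set
$$m^\varepsilon_i(t,p)=\int_0^\varepsilon D_i\omega^\varepsilon_t(p-se_i)\,ds,$$
so that $|m_i^\varepsilon|\le4$. Along a subsequence,

- $\omega^\varepsilon\to\omega$ weakly-$*$ in $L^\infty$;
- $1_{a_i=1}D_i\omega^\varepsilon\to g_i$ weakly in $L^2$;
- $m_i^\varepsilon\to m_i$ weakly-$*$ in $L^\infty(\mu_i)$.

The set $\{a_i\ne1\}$ is the union of the segments $[p-\varepsilon e_i,p]$ with $p\in J_{u_t}$. Almost every line has finitely many jumps. So the points $p$ whose segment overlaps another one have $\mu_i$-measure $o(1)$. Testing $D_i\omega^\varepsilon$ against smooth functions, we obtain
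$$\partial_i\omega=g_i\,dx\,dt+m_i\,\mu_i.$$
Thus, for a.e. $t$, the function $\omega_t$ belongs to $\mathcal S$ and jumps only on $J_{u_t}$, with $\nabla^a\omega=g$ and $m_i=\operatorname{sgn}(\nu_i)[\omega]$.

For $\mu_i$-a.e. $(t,p)$, the bounded function $a_iD_iu$ converges to $\kappa\operatorname{sgn}(\nu_i)[u](t,p)$, uniformly on the segment ending at $p$. Therefore
$$\sum_i\iint a_iD_iu\,D_i\omega^\varepsilon\longrightarrow\iint\nabla^au\cdot\nabla^a\omega+\sum_i\int\kappa\,[u][\omega]\,d\mu_i.$$
By (1.2), the right side of (5.6) tends to $0$. Hence $\rho(t_1)\le\rho(t_0)$.

It remains to cross the exceptional times. For smooth $\varphi$,
$$\frac d{dt}\|v^\varepsilon_t-\varphi\|^2_{L^2}=-\sum_i\int a_iD_iv^\varepsilon\,D_i(v^\varepsilon-\varphi)\le\|\nabla\varphi\|^2_{L^2}.$$
So, for arbitrary $t_0<t_1$,
$$\rho(t_1)\le\rho(t_0)+\|u_{t_0}-\varphi\|_{L^2}+\|u_{t_1}-\varphi\|_{L^2}+\sqrt{t_1-t_0}\,\|\nabla\varphi\|_{L^2}.$$
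Since $u$ is continuous in $L^2$, the error terms can be made arbitrarily small when $[t_0,t_1]$ shrinks to a given time. As $\rho(0)=0$, we conclude that $\rho\equiv0$. ∎

## 6. Proof of Theorem 3

Write $u_s=K(s,\cdot\,;0,0)$ and $p_s=p_s(0,\cdot)$. Each update is a symmetric stochastic matrix. So, by time reversal, $s\mapsto K(t,x;t-s,\cdot)$ has the law of an averaging process started from $1_x$. It is also the distribution, given the marks, of the *backward walk* from $(t,x)$. This walk crosses each marked edge that it meets with probability $\frac12$.

We need a deterministic bound of Gollin et al. [G+24], whose short proof is recalled in the Appendix.

**Lemma 6.1.** *For all $s$ and $x$, $u_s(x)\le1/(1+|x|_1)$.*

### 6.1. Local limit theorem

**Lemma 6.2 (Ultracontractivity).** *For $s\ge1$, $\mathbb P(\|u_s\|_\infty>Cs^{-d/2})\le Ce^{-cs}$.*

*Proof.* By convexity, a mark of $e$ raises $Y=\|u\|_2^{-4/d}$ by at least
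$$H(e)=\tfrac1d\,\|u\|_2^{-2-4/d}\,|\nabla_eu|^2.$$
Nash's inequality $\|u\|_2^{2+4/d}\le C\|\nabla u\|_2^2\|u\|_1^{4/d}$ gives $\sum_eH(e)\ge c$. Hence also $\sum_e(H(e)\wedge1)\ge c$. By Lemma 2.1(a), $cs\le2Y_s+2B$. With $B=cs/4$, we get $\|u_s\|_2^2\le Cs^{-d/2}$ outside an event of probability $2e^{-cs/4}$.

Now write $u_s(x)=\langle K(s,x;s/2,\cdot),u_{s/2}\rangle$ and apply this estimate to both factors. A union bound covers the sites with $|x|\le s^{d/2}$, and Lemma 6.1 covers the others. ∎

**Lemma 6.3.** *Let $s\ge B\ge1$, and let $g$ be deterministic with $|\nabla g|\le1$. Then*
$$\mathbb P\big(|\langle g,u_s-p_s\rangle|>C\sqrt B\big)\le Ce^{-cB}.$$

*Proof.* Let $\Psi\ge0$ be smooth on $\mathbb R^d$, equal to $0$ for $|x|\le2$ and to $|x|$ for $|x|\ge3$. Put $F(x)=\sqrt B\,\Psi(x/\sqrt B)$. Then $|\nabla F|\le C$ and $|\Delta F|\le C/\sqrt B$. By Lemma 6.1, $|\nabla u|\le B^{-1/2}$ wherever $\nabla F\ne0$. So (2.1) and Lemma 2.1(c) give
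$$\langle F,u_B\rangle=\frac12\int_0^B\langle\Delta F,u_a\rangle\,da-\frac12\mathcal M_B(\nabla u\nabla F)\le C\sqrt B.$$
Thus $u_B$, like $p_B$, has first absolute moment at most $C\sqrt B$. It follows that $|\langle P_{s-B}g,u_B-p_B\rangle|\le C\sqrt B$.

By Lemma 6.2, we may assume that $\|u_B\|_\infty\le CB^{-1/2}$, and this bound persists at later times. Condition on the marks up to time $B$, and apply (2.2) on $[B,s]$. By (2.1) and Lemma 2.1(c), the martingale term is at most $C\sqrt B$. ∎

*Proof of Theorem 3(a).* Take $y=0$. It suffices to prove the estimate with $C\delta t^{-d/2}$ in place of $\delta t^{-d/2}$. Set
$$r=\sqrt t,\qquad\ell=\delta^2r,\qquad B=\delta^6t/4,\qquad S=P_{\ell^2}.$$
We may assume $B\ge1$, so that $1\le\ell\le r$.

For $s\in[t/4,3t/4]$, let $v_s=K(t,x;s,\cdot)$. Then $K(t,x;0,0)=\langle u_s,v_s\rangle$. By Lemma 6.2 and the maximum principle, outside an event of probability $Ce^{-ct}$, both $u_s$ and $v_s$ are bounded by $M=Cr^{-d}$ for all these $s$. Their squared $\ell^2$ norms are then at most $M$.

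Join two sites by a shortest path, of $n$ edges. The squared difference of $u_s$ between them is at most $\sum_e(M^2\wedge n|\nabla_eu_s|^2)$, summed along the path. Sum over translates of the path, and average the displacement against $p_{\ell^2}$. Since $n(1+n/r)$ has mean at most $C\ell$, we obtain
$$\|u_s-Su_s\|_2^2\le C\ell M^2\sum_e\Big(1\wedge\frac{r|\nabla_eu_s|^2}{M^2}\Big).$$
Apply (2.1) and Lemma 2.1(a) from time $t/4$ on, with parameter $t$. The time integral of the sum is then at most $4r/M+2t\le Cr^{d+1}$. Hence
$$\int_{t/4}^{3t/4}\|u_s-Su_s\|_2^2\,ds\le C\delta^2t\,r^{-d}.$$
For at least two thirds of the times $s$, we therefore have
$$|\langle u_s-Su_s,v_s\rangle|\le C\delta r^{-d}.\tag{6.1}$$

Now fix $s$. The function $Su_s$ is independent of $v_s$, and $|\nabla Su_s|\le CM/\ell$ when $\|u_s\|_\infty\le M$. We apply Lemma 6.3 first to $v_s$, with test function $Su_s$, and then to $u_s$, with test function $p_{t-s+\ell^2}(x,\cdot)$. Outside an event of probability $Ce^{-cB}$, this gives
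$$|\langle Su_s,v_s\rangle-p_{t+\ell^2}(x,0)|\le C\sqrt B\,(M/\ell+r^{-d-1})\le C\delta r^{-d}.\tag{6.2}$$
By Fubini's theorem and Markov's inequality, (6.2) holds for at least half of the times $s$, outside an event of probability $Ce^{-cB}$. So some $s$ satisfies both (6.1) and (6.2). Finally, $|p_{t+\ell^2}-p_t|\le C\delta^4r^{-d}$ by (2.4). ∎

### 6.2. Approximation by caloric functions

Call $h$ *caloric* if $\partial_th=\frac12\Delta h$. Let $q=6d+13$.

**Proposition 6.1.** *There is $\sigma_0>0$ such that the following holds for $r\ge8$ and $0<\sigma\le\sigma_0$. There is an event $\mathcal G(r,\sigma)$, of probability at least $1-Cr^Ce^{-c\sigma^qr^2}$, on which every solution $u$ in $Q_r$ admits a caloric function $h$ on $Q_{r/4}$ with*
$$\|u-h\|_{L^\infty(Q_{r/4})}\le C\sigma\operatorname*{osc}_{Q_r}u.$$

*Proof.* We may assume $\sigma^qr^2\ge1$. Let $\tau=\sigma r^2$, and call the elements of $\tau\mathbb Z$ *grid times*. Let $\mathcal G(r,\sigma)$ be the event that
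$$\|K(t,x;s,\cdot)-p_{t-s}(x,\cdot)\|_1\le C_1\sigma^2\tag{6.3}$$
for all $(t,x)\in Q_r$ and all grid times $s$ with $\tau\le t-s\le3\tau$. Here $C_1$ is a large constant.

*Step 1. Probability of the event.* The left side of (6.3) equals $2\sum_y(p-K)_+$. The sites with $|y-x|>\sqrt\tau/\sigma$ contribute at most $C\sigma^2$. For the other sites we use Theorem 3(a) with $\delta=\sigma^{d+2}$. So, for fixed $(t,x,s)$, the bound (6.3) holds even with $C_1/2$, outside an event of probability $Cr^Ce^{-c\sigma^qr^2}$.

To make this uniform in $t$, cut its range into intervals of length at most one. Suppose that (6.3) fails during one of them, and stop at the first such time. With conditional probability $e^{-2d}$, the site $x$ sees no mark in the following unit of time. Then $K(t,x;s,\cdot)$ stays unchanged until the end of the interval, while $p_{t-s}$ changes by at most $C/\tau\le C\sigma^2$ in $\ell^1$. So the bound with $C_1/2$ fails at the endpoint. A union bound over endpoints, sites and grid times gives the stated probability.

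*Step 2. Exit estimate.* Work on $\mathcal G(r,\sigma)$. In the range of (6.3), the backward walk has displacement greater than $r/8$ with probability at most $C\sigma^2\le\frac12$. This follows from (6.3) and the fourth moment bound for $p$.

Let $(t,x)\in Q_{r/2}$, and let $s$ be a grid time with $\tau\le t-s\le2\tau$. Suppose that the backward walk from $(t,x)$ leaves $\Lambda_{r-1}$ during $(s,t]$. We apply the previous bound from the exit point, noting that (6.3) extends to left limits in $t$. With conditional probability at least $\frac12$, the walk is within $r/8$ of the exit point at time $s-\tau$. It is then farther than $r/8$ from $x$. Hence the exit probability is at most $C\sigma^2$.

Normalize $u$ to take values in $[0,1]$, and extend it by zero outside $\Lambda_r$. The value $u_t(x)$ is the mean of $u$ at the stopped backward walk. With (6.3), we get
$$|u_t(x)-P_{t-s}u_s(x)|\le C\sigma^2.\tag{6.4}$$

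*Step 3. Construction of $h$.* For grid times $s\in[-r^2/4,0]$, put
$$\eta_s=1_{\Lambda_{r/2}}(u_s-P_\tau u_{s-\tau}).$$
By (6.4), $|\eta_s|\le C\sigma^2$. Let $s(t)$ be the last grid time not exceeding $t$, and define
$$h_t=P_{t-s(t)}u_{s(t)}-\sum_{s\in\tau\mathbb Z\cap[-r^2/4,\,t]}P_{t-s}\eta_s.$$
On $\Lambda_{r/2}$ the jumps of the two terms at grid times cancel, so $h$ is caloric there.

The sum has at most $C/\sigma$ terms, so it is $O(\sigma)$. On $Q_{r/4}$, the first term differs from $P_{t-s(t)+\tau}u_{s(t)-\tau}$ by at most $C\sigma^2$. This uses the bound on $\eta_{s(t)}$ and the fourth moment bound for $p$. By (6.4), the latter function differs from $u_t$ by at most $C\sigma^2$. ∎

### 6.3. Final step

*Proof of Theorem 3(b).* Let $L$ range over affine functions of the space variable. The interior estimates for the lattice heat equation show that, for caloric $h$ and $1\le\theta r\le r/8$,
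$$\inf_L\|h-L\|_{L^\infty(Q_{\theta r})}\le C_0\theta^2\inf_L\|h-L\|_{L^\infty(Q_{r/4})}.\tag{6.5}$$
Fix $\theta\le1/8$ with $C_0\theta\le\frac12$, and put $r_j=\theta^{-j}$.

Let $J$ be the least $k\ge0$ such that $\mathcal G(r_j,\sigma_0(j-k)^{-2})$ holds for all $j>k$. Set $\mathcal X=r_J$. By Proposition 6.1,
$$\mathbb P(J>k)\le\sum_{j>k}Cr_j^C\exp\big(-c(j-k)^{-2q}r_j^2\big)\le Ce^{-cr_k^2}.$$

Let $u$ be a solution in $Q_R$. For $r_j\le R$, define
$$\Phi_j=\frac1{r_j}\min_L\|u-L\|_{L^\infty(Q_{r_j})},$$
and let $b_j$ be the norm of the slope of a minimizer. The quantity $\Phi_j+b_j$ is comparable to $r_j^{-1}\operatorname{osc}_{Q_{r_j}}u$. For $j>J$, Proposition 6.1 and (6.5) give
$$\Phi_{j-1}\le\tfrac12\Phi_j+C(j-J)^{-2}(\Phi_j+b_j).$$
Comparing the two minimizers on $Q_{r_{j-1}}$ gives $b_{j-1}\le b_j+C_2\Phi_j$. Hence $U_j=b_j+2C_2\Phi_j$ satisfies
$$U_{j-1}\le\big(1+C(j-J)^{-2}\big)U_j.$$
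The product of these factors is bounded. This proves the estimate for radii of the form $r_j$. Other radii follow from the monotonicity of the oscillation. ∎

## Appendix. Proof of Lemma 6.1

The argument is that of [G+24]. For a finite set $A\subset\mathbb Z^d$, let
$$\Pi_A=\prod_{x\in A}\frac{|x|_1}{1+|x|_1}.$$
We claim that $\sum_{x\in A}u_s(x)\le1-\Pi_A$ for all $A$. This holds at time $0$, and it is trivial when $0\in A$. Only finitely many marks affect $u$ in bounded time, so we argue by induction on the marks.

Let $0\notin A$. Only a mark of an edge $\{x,y\}$ with $x\in A$ and $y\notin A$ can change the mass of $A$. After such a mark, this mass is the mean of the earlier masses of $A\setminus\{x\}$ and $A\cup\{y\}$. Since $|x|_1\le1+|y|_1$,
$$\frac{\Pi_{A\setminus\{x\}}+\Pi_{A\cup\{y\}}}2=\Pi_A\Big(1+\frac1{2|x|_1}-\frac1{2(1+|y|_1)}\Big)\ge\Pi_A.$$
So the claim is preserved. The lemma is the case $A=\{x\}$. ∎
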